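\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Elim}{\textsc{Elim}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The Trade-off between Cumulative and Simple Regret\\ at Every Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider stochastic bandits with $K$ arms. Bubeck, Munos and Stoltz showed that a cumulative regret of order $\eps(n)$ forces a simple regret of order at least $e^{-D\eps(n)}$, for some constant $D$. We determine which gap-dependent guarantees on the two regrets are compatible. The answer consists of two explicit inequalities. They are necessary and sufficient up to universal constants, for every horizon, every number of arms, every regret budget from logarithmic to linear, and all error levels below $1/(4K)$. An anytime elimination strategy achieves them. We deduce a formula for the best exponent of the simple regret under a given budget, and show that not knowing the gaps costs a factor of order $\ln K$ at most, which cannot be avoided in general. The paper ends with the original question on orderings of a fixed set of Bernoulli arms, for which we find the exact best constant $D$ at sublinear scales.
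\end{abstract}

\section{Introduction}

A forecaster facing a multi-armed bandit can be judged on two counts. Its cumulative regret $R_n$ measures the rewards it gives up during $n$ rounds of experiments, and its simple regret $r_n$ measures the quality of the arm it recommends afterwards. A clinical trial answers for both, since it treats the enrolled patients and then selects a treatment for later ones.

Bubeck, Munos and Stoltz \cite[Theorem~1]{BMS} proved that these goals conflict. Suppose that $\E R_n\le C\eps(n)$ on every Bernoulli instance, where $C$ may depend on the instance. Then each set of $K\ge3$ Bernoulli distributions with distinct parameters below $1$ has an ordering for which
\begin{equation}\label{eq:BMS}
\E r_n\ \ge\ \frac{\Delta}{2}\,e^{-D\eps(n)},
\end{equation}
where $\Delta$ is the smallest gap and $D$ is a constant. This leaves open how large the best exponent is, and which exponents a single forecaster can attain on different instances.

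The closest later work is by Zhong, Cheung and Tan \cite{ZCT}. They show that an error probability of order $e^{-\ell}$ on all instances with gaps at least $\Delta$ costs a regret of order $\ell K/\Delta$ on one of them. They also analyze a forecaster whose confidence level is the same on all instances. Related trade-offs are known when the forecaster chooses when to stop \cite{DNCP,QR,YTJ}, and between the expectation and the tail of the cumulative regret \cite{FG,SZZ}. Without a constraint on $R_n$, one is left with fixed-budget identification. There the optimal rates involve a factor $\ln K$ \cite{ABM,CL}, and asymptotic exponents for general complexity measures are studied in \cite{KTH,KJH}.

\subsection*{Contents and structure of the paper}

Section~\ref{sec:setup} sets up the model. Section~\ref{sec:main} states the main result, Theorem~\ref{th:main}. It treats arbitrary gap-dependent bounds on both regrets at once, in finite time and with constants that do not depend on $K$. The lower bound is proved there and the upper bound in Section~\ref{sec:upper}. Section~\ref{sec:comp} derives explicit rates and compares them with earlier ones. These results concern classes of instances defined by their gaps. Section~\ref{sec:exact} returns to the setting of (\ref{eq:BMS}), a single set of Bernoulli arms, and identifies the best constant $D$ (Theorem~\ref{th:exact}).

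\section{Problem setup and notation}\label{sec:setup}

An instance $\nu$ is a tuple of $K\ge2$ distributions on $[0,1]$, with means $\mu_i$ and gaps $\Delta_i=\max_j\mu_j-\mu_i$. Its smallest positive gap is $\Delta$. At each round $t$ a forecaster, possibly randomized, pulls an arm, observes an independent reward from it, and recommends an arm $J_t$. If $T_i(n)$ counts the pulls of arm $i$ in the first $n$ rounds, then
\[
R_n=\sum_{i=1}^K\Delta_i\,T_i(n)\qquad\text{and}\qquad r_n=\Delta_{J_n}.
\]
The rule that selects the pulls is the allocation strategy. A forecaster may know the horizon $n$; it is \emph{anytime} if it does not. We write $\kl$ for the Kullback--Leibler divergence between Bernoulli distributions.

A \emph{profile} is a vector $g=(g_2,\dots,g_K)$ in $\cG=(0,1/4]^{K-1}$. Profiles are compared entrywise, and $g\vee x$ is obtained by raising to $x$ every entry smaller than $x$. The class $\cN(g)$ consists of the instances that can be reordered so that $\mu_1-\mu_k\ge g_k$ for all $k\ge2$. We set
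\[
H_1(g)=\sum_{k=2}^K\frac1{g_k}\qquad\text{and}\qquad H_2(g)=\sum_{k=2}^K\frac1{g_k^2}.
\]
Given two functions $B$ and $L$ on $\cG$, a forecaster \emph{guarantees} $(B,L)$ at round $n$ if, for all $g\in\cG$ and $\nu\in\cN(g)$,
\[
\E_\nu R_n\le B(g),\qquad\text{and}\qquad \E_\nu r_n\le\Delta\,e^{-L(g)}\ \text{ whenever } L(g)>0 .
\]
It \emph{meets} $B$ if the first inequality holds. The classes are nested and invariant under reordering. So nothing is lost by taking $B$ and $L$ symmetric, $B$ nonincreasing and $L$ nondecreasing, and we always do so.

We call $B$ a \emph{budget} for round $n$ if some allocation strategy meets it. For example, MOSS meets $49\sqrt{Kn}$ \cite{AB} and UCB1 meets $(8\ln n+2)H_1$ \cite{ACF}, so all larger functions are budgets. We call $L$ a \emph{target} if its values lie in $\{0\}\cup[\ln(4K),\infty)$.

Our forecasters call subroutines that \emph{read} initial segments of one i.i.d.\ sequence of rewards per arm. A term costs one pull the first time it is read, and nothing afterwards. Pulls made for other purposes yield independent rewards. The mean $\hat\mu_{i,t}$ of the first $t$ terms satisfies the maximal form of Hoeffding's inequality,
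\begin{equation}\label{eq:hoef}
\P\bigl\{\exists\,t\ge t_0:\ |\hat\mu_{i,t}-\mu_i|\ge a\bigr\}\le2e^{-2t_0a^2}.
\end{equation}
This is Ville's inequality for the supermartingales $\exp(\pm4at(\hat\mu_{i,t}-\mu_i)-2ta^2)$.

\section{Two sums govern the trade-off}\label{sec:main}

An arm that seems to trail the best one by $g_k$ might in fact lead it by $g_k$. The instance would then belong to $\cN(g\vee g_k)$, and ruling this out at the required level takes about $L(g\vee g_k)/g_k^2$ pulls. Adding up the regret and the time spent on these pulls gives
\[
\Psi_1(g)=\sum_{k=2}^K\frac{L(g\vee g_k)}{g_k}\qquad\text{and}\qquad
\Psi_2(g)=\sum_{k=2}^K\frac{L(g\vee g_k)}{g_k^2}.
\]
The theorem below says that there is no other obstruction. We use the constants $c_0=1290$ and $c_1=10^5$, which are not optimized.

\begin{theorem}[Main result]\label{th:main}
Let $n\ge1$ and $K\ge2$. Let $B$ be a budget for round $n$ and $L$ a target.
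\begin{itemize}
\item[(a)] If some forecaster guarantees $(B,L)$ at round $n$, even on Bernoulli instances only, then
\[
\Psi_1(g)\le18B(g)\quad\text{and}\quad\Psi_2(g)\le18n\qquad\text{for all }g\in\cG.
\]
\item[(b)] Conversely, some forecaster guarantees $(c_1B,L)$ at round $n$ as soon as
\begin{equation}\label{eq:cond}
\Psi_1(g)\le B(g)\quad\text{and}\quad\Psi_2(g)\le n/c_0\qquad\text{for all }g\in\cG.
\end{equation}
\item[(c)] Let $L_1\le L_2\le\cdots$ be targets, and suppose that one anytime allocation strategy meets $B_n$ at each round $n$. If $(B_n,L_n)$ satisfies (\ref{eq:cond}) for each $n$, then one anytime forecaster guarantees $(c_1B_n,L_{\lceil n/4\rceil})$ at each round $n$.
\end{itemize}
Part (a) remains true if the positive values of $L$ are only assumed to be at least $2$.
\end{theorem}

The first consequence is a two-sided version of (\ref{eq:BMS}), in which the role of $D\eps(n)$ is played by
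\[
\cE(g)=\min\left\{\frac{n}{H_2(g)},\ \inf_{h\ge g}\frac{B(h)}{H_1(h)}\right\}.
\]

\begin{corollary}[Best exponent on one class]\label{cor:one}
Let $B$ be a budget for round $n$ and let $g\in\cG$. Every forecaster that meets $B$ has
\[
\E_\nu r_n\ge\frac\Delta8\,e^{-18\,\cE(g)}
\]
on some Bernoulli instance $\nu\in\cN(g)$. If $\cE(g)\ge c_0\ln(4K)$, then some forecaster meets $c_1B$ and has $\E_\nu r_n\le\Delta\,e^{-\cE(g)/c_0}$ on all of $\cN(g)$.
\end{corollary}

This forecaster depends on $g$. For $\alpha>0$, let $L^\alpha$ be equal to $\cE/\alpha$ where this ratio is at least $\ln(4K)$, and to $0$ elsewhere.

\begin{corollary}[The price of not knowing the gaps]\label{cor:all}
For every budget $B$, a single forecaster guarantees $(c_1B,L^\alpha)$ with $\alpha=c_0(1+\ln K)$. If $B$ is constant and $K^5\le B\le n$, then no forecaster guarantees $(B,L^\alpha)$ with $\alpha<(\ln K)/72$.
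\end{corollary}

Both corollaries are proved in Section~\ref{sec:comp}. We now prove part (a), using the family of instances of Carpentier and Locatelli \cite{CL}. For $g\in\cG$, let $\nu^g$ be the Bernoulli instance with parameters $\frac12,\frac12-g_2,\dots,\frac12-g_K$. Let $\nu^{g,k}$ be obtained from it by raising the parameter of arm $k$ to $\frac12+g_k$. In $\nu^{g,k}$, arm $1$ has gap $g_k$ and each arm $i\ne1,k$ has gap $g_i+g_k$. Hence $\nu^{g,k}\in\cN(g\vee g_k)$.

\begin{lemma}\label{lm:flip}
Let $\ell\ge2$, and let $E$ be an event determined by the first $n$ rounds. If $E$ has probability at least $1-e^{-2}$ under $\nu^g$ and at most $e^{-\ell}$ under $\nu^{g,k}$, then $\E_{\nu^g}T_k(n)\ge\ell/(18g_k^2)$.
\end{lemma}

\begin{proof}
Call the two probabilities $p$ and $q$. The chain rule and the data-processing inequality (see \cite{GMS}) give
\[
\E_{\nu^g}[T_k(n)]\ \kl\bigl(\tfrac12-g_k,\tfrac12+g_k\bigr)\ \ge\ \kl(p,q)\ \ge\ p\ln\frac1q-\ln2\ \ge\ \frac\ell2 .
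\]
Moreover, $\kl(\frac12-x,\frac12+x)=2x\ln\frac{1+2x}{1-2x}\le8x^2\ln3\le9x^2$ for $x\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
\textbf{Step 1} shows that it is enough to bound $\Psi_1/B$ and $\Psi_2$ at the profiles where $L>0$. Suppose that $\Psi_1(g)>0$. Let $x$ be the smallest entry $g_k$ with $L(g\vee g_k)>0$, and put $h=g\vee x$. Each nonzero term of $\Psi_1(g)$ or $\Psi_2(g)$ is also a term of $\Psi_1(h)$ or $\Psi_2(h)$, while $B(h)\le B(g)$ and $L(h)>0$.

\textbf{Step 2} treats a profile with $L(g)\ge2$. The probability of a wrong recommendation is at most $\E r_n/\Delta$. So Lemma~\ref{lm:flip} applies to $E=\{J_n\ne k\}$ with $\ell=L(g\vee g_k)$. Summing its conclusion over $k$ gives $\Psi_2(g)\le18n$. Summing with weights $g_k$ gives $\Psi_1(g)\le18\,\E_{\nu^g}R_n\le18B(g)$.
\end{proof}

\section{Upper bounds: elimination with a self-adjusting confidence level}\label{sec:upper}

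Figure~\ref{fig:elim} describes an elimination routine on dyadic scales, in the manner of \cite{EMM,AO}. The logarithmic term in its sample sizes is modelled on MOSS \cite{AB}. What is specific to it is that the confidence level is the value of $L$ at the profile that the routine has itself produced so far. The bound on $\Psi_2$ holds for all profiles, so it holds for this one, whether it is accurate or not. The routine therefore ends in time whatever the rewards are.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}\small
\emph{Parameters:} a target $L$ and a number $m>0$. All arms are initially active.

\smallskip
For each stage $s=2,3,\dots$, with $x_s=2^{-s}$:
\begin{itemize}
\item[(1)] form the profile $h^s$ from the labels of the discarded arms, completed to $K-1$ entries with copies of $x_s$;
\item[(2)] if only one arm is active or $L(h^s)=0$, stop and return an active arm;
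\item[(3)] otherwise the stage is \emph{executed}: for each active arm, read the first
\[
t_s=\left\lceil\frac{128}{x_s^2}\Bigl(4L(h^s)+2\ln\bigl(1+mx_s^2/K\bigr)\Bigr)\right\rceil
\]
rewards and compute their mean;
\item[(4)] discard, with label $x_s$, each active arm whose mean is at least $3x_s/8$ below the largest of these means.
\end{itemize}
\end{minipage}}
\caption{The routine $\Elim(L,m)$.}\label{fig:elim}
\end{figure}

\subsection{Analysis of the routine}

Fix an instance whose unique best arm is, say, arm $1$. For $i\ge2$, put $g_i=\min\{\Delta_i,1/4\}$ and $\bar g_i=\min\{4g_i,1/4\}$. By monotonicity, a guarantee for this instance need only be checked at this profile $g$.

\begin{lemma}\label{lm:elim}
Assume that $\Psi_2\le m$ on $\cG$.
\begin{itemize}
\item[(i)] $\Elim(L,m)$ always stops after reading at most $c_0m$ rewards.
\item[(ii)] If $L(g)>0$, the expected gap of the returned arm is at most $\Delta e^{-L(g)}$.
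\item[(iii)] For each $i\ge2$, the number of rewards read from arm $i$ is at most
\[
\bar T_i(L,m)=516\max_{s:\,x_s\ge g_i}\frac{L(\bar g\vee x_s)}{x_s^2}+258\,\frac{\ln(1+mg_i^2/K)}{g_i^2},
\]
except with probability at most $\sum_s(128K)^{-1}(mx_s^2)^{-2}$, where the sum is over the stages with $x_s\ge g_i$ and $mx_s^2\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1} proves (i). At an executed stage, $x_s$ is the smallest entry of $h^s$. Thus $m\ge\Psi_2(h^s)\ge L(h^s)/x_s^2$, so $mx_s^2\ge1$ and the routine stops. We also have
\begin{equation}\label{eq:ts}
t_s\le516\,\frac{L(h^s)}{x_s^2}+258\,\frac{\ln(1+mx_s^2/K)}{x_s^2}\le516\,\frac{L(h^s)}{x_s^2}+258\,\frac mK .
\end{equation}
Let $h$ be the profile of the last executed stage, if there is one. Then $h^s=h\vee x_s$ at all executed stages. Set aside one arm that is active at the last of them. The other arms correspond to the entries of $h$, and the arm with entry $h_k$ is read only at scales $x_s\ge h_k$. Let $y_k$ be the one among these scales that maximizes $L(h\vee x_s)/x_s^2$. Since $y\ge h$,
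\[
\sum_k\frac{L(h\vee y_k)}{y_k^2}\le\Psi_2(y)\le m .
\]
The arm set aside is read exactly as much as another active arm. By (\ref{eq:ts}), the total is at most $516\cdot2m+258m=c_0m$.

\medskip
\textbf{Step 2} introduces good events that do not depend on the course of the routine. Let $\ell_s=\max\{L(g\vee x_s),\ln(4K)\}$. Let $G_s$ be the event that $|\hat\mu_{i,t}-\mu_i|<x_s/16$ for all arms $i$ and all
\[
t\ge\frac{128}{x_s^2}\Bigl(4\ell_s+2\ln\bigl(1+mx_s^2/K\bigr)\Bigr).
\]
By (\ref{eq:hoef}) and $e^{-3\ell_s}\le(4K)^{-3}$,
\begin{equation}\label{eq:Gs}
\P(G_s^c)\le2Ke^{-4\ell_s}\Bigl(\frac K{mx_s^2}\Bigr)^2\le\frac{e^{-\ell_s}}{32\,(mx_s^2)^2}.
\end{equation}

\textbf{Step 3} establishes an invariant. Suppose that $G_2,\dots,G_{s-1}$ hold and that stage $s$ is reached. We claim that arm $1$ is active, that each discarded arm $i$ has a label in $[g_i,\bar g_i]$, and that, if $s\ge3$, each active arm has $\Delta_i<x_s$. In particular $g_i\le x_s$ for all active $i\ge2$. Indexing $h^s$ by the arms $i\ge2$, we then have
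\begin{equation}\label{eq:sandwich}
g\vee x_s\ \le\ h^s\ \le\ \bar g\vee x_s .
\end{equation}
The claim is clear for $s=2$. Assume it at stage $s$, and suppose that this stage is executed and that $G_s$ holds. By (\ref{eq:sandwich}) and $L(h^s)>0$, we have $L(h^s)\ge\ell_s$, so $G_s$ applies to $t=t_s$. Since arm $1$ is active, each empirical gap differs from the true one by less than $x_s/8$. The arms kept thus have $\Delta_i<x_s/2=x_{s+1}$. The arms discarded have $\Delta_i>x_s/4$, so they differ from arm $1$ and satisfy $g_i\le x_s\le\bar g_i$. This is the claim at stage $s+1$.

\medskip
\textbf{Step 4} proves (ii). Define $\sigma$ by $x_{\sigma+1}<\min_ig_i\le x_\sigma$. Then $x_\sigma\le2\Delta$, and $\Psi_2(g)\le m$ gives $mx_\sigma^2\ge L(g)\ge1$. While the invariant holds, $L(h^s)\ge L(g)>0$, so the routine can only stop by returning arm $1$. It does so if $G_2,\dots,G_\sigma$ all hold. If $G_s$ is the first of them to fail, the returned arm has gap at most $4x_s$; the factor $4$ covers the case $s=2$. By (\ref{eq:Gs}), the expected gap is at most
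\[
\sum_{s=2}^\sigma4x_s\,\frac{e^{-L(g)}}{32(mx_s^2)^2}\le\frac17\,\frac{x_\sigma}{(mx_\sigma^2)^2}\,e^{-L(g)}\le\Delta e^{-L(g)}.
\]

\textbf{Step 5} proves (iii). Suppose that $G_s$ holds whenever $x_s\ge g_i$ and $mx_s^2\ge1$. Since executed stages have $mx_s^2\ge1$, the invariant shows that arm $i$ is read only at scales $x_s\ge g_i$, and that (\ref{eq:sandwich}) holds at those stages. The bound $\bar T_i$ follows from (\ref{eq:ts}), because $\ln(1+u)/u$ is decreasing. The probability bound follows from (\ref{eq:Gs}) and $e^{-\ell_s}\le1/(4K)$.
\end{proof}

\subsection{Proofs of parts (b) and (c) of Theorem~\ref{th:main}}

The logarithmic term of Lemma~\ref{lm:elim} is already covered by every budget.

\begin{lemma}\label{lm:U}
If $n\ge16K$ and $B$ is a budget for round $n$, then for all $g\in\cG$,
\[
U(g):=\sum_{k=2}^K\frac{\ln(1+ng_k^2/K)}{g_k}\le52\,B(g).
\]
\end{lemma}

\begin{proof}
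Let $h=g\vee\sqrt{K/n}\in\cG$. Termwise, $U(g)\le U(h)/\ln2$, and $B(h)\le B(g)$. So it suffices to show that $U(h)\le36B(h)$. As $\ln(1+u^2)\le u$, we have $U(h)\le\sqrt{Kn}$, and we may assume that $B(h)\le\sqrt{Kn}/16$.

Take a strategy that meets $B$ and put $u_k=h_k\sqrt{n/K}\ge1$. Both $\nu^h$ and $\nu^{h,k}$ lie in $\cN(h)$. By Markov's inequality, the event $\{T_k(n)>n/2\}$ under $\nu^h$, and its complement under $\nu^{h,k}$, have probability at most $2B(h)/(nh_k)\le1/(8u_k)$. Lemma~\ref{lm:flip} gives
\[
\E_{\nu^h}T_k(n)\ge\frac{\ln(8u_k)}{18h_k^2}\ge\frac{\ln(1+u_k^2)}{36h_k^2}.
\]
Multiply by $h_k$ and sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
For $j\ge0$, phase $j$ consists of rounds $2^j,\dots,2^{j+1}-1$. It begins with $\Elim(L_{2^j},m_j)$, where $m_j=2^j/c_0$, which fits in the phase by Lemma~\ref{lm:elim}(i). All phases read the same sequences of rewards. The rounds left over go to a single run of the strategy that meets $(B_n)$. It sees only its own rewards and contributes at most $B_n(g)$ to $\E R_n$.

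During phase $j+1$ we recommend the arm returned in phase $j$. A round $n$ of that phase has $2^j\ge\lceil n/4\rceil$, so Lemma~\ref{lm:elim}(ii) gives the bound on $\E r_n$. Nothing is required at round $1$, because (\ref{eq:cond}) forces $L_1=0$.

We now bound the regret of the routines up to round $n$. Executing stage $2$ requires $m_j\ge16(K-1)\ln(4K)\ge16K$, so we may assume that $n\ge16K$. The routines pull arm $i$ at most as many times as the length of the longest segment they read from it. By Lemma~\ref{lm:elim} and the monotonicity of $\bar T_i$, the expectation of this length is at most
\[
\bar T_i(L_n,n)+\frac{c_0}{128K}\sum_{j,s}\frac{m_j}{(m_jx_s^2)^2},
\]
where the sum is restricted to $2^j\le n$, $x_s\ge g_i$ and $m_jx_s^2\ge1$. Summing first over $j$ bounds this sum by $\sum_s2/x_s^2\le3/g_i^2$. Summing first over $s$ bounds it by $2\sum_jm_j\le3n$. The second term is therefore at most
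\[
31\min\{1/g_i^2,\ n/K\}\le45\ln(1+ng_i^2/K)/g_i^2 .
\]

Let $y_i\ge g_i$ be a scale attaining the maximum in $\bar T_i(L_n,n)$, and put $z_i=\min\{4y_i,1/4\}$. Then $z\ge\bar g\ge g$ and $z_i\ge y_i$. Since $\Delta_i\le4g_i$, we also have $\Delta_i/y_i^2\le16/z_i$. Hence
\[
\sum_{i\ge2}\Delta_i\frac{L_n(\bar g\vee y_i)}{y_i^2}\le16\sum_{i\ge2}\frac{L_n(z\vee z_i)}{z_i}\le16B_n(z)\le16B_n(g).
\]
Collecting terms and using Lemma~\ref{lm:U},
\[
\E R_n\le B_n(g)+516\cdot16\,B_n(g)+4(258+45)\,U(g)\le c_1B_n(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Run $\Elim(L,n/c_0)$, recommend the arm it returns, and give the remaining rounds to a strategy that meets $B$. The estimates above apply, with a single phase.
\end{proof}

\section{Explicit rates and comparison of the bounds}\label{sec:comp}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Let $L(h)=\ell$ if $h$ dominates a reordering of $g$, and $L(h)=0$ otherwise. In the first case, $\Psi_1(h)=\ell H_1(h)$ and $\Psi_2(h)=\ell H_2(h)\le\ell H_2(g)$. If the lower bound failed, Theorem~\ref{th:main}(a) would apply with $\ell=\ln8+18\,\cE(g)$ and give $\ell\le18\,\cE(g)$, a contradiction. For $\ell=\cE(g)/c_0$, condition (\ref{eq:cond}) holds where $L>0$, hence everywhere by Step~1 of the proof of part (a). Part (b) concludes.
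\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The function $\cE$ is symmetric and nondecreasing, so $L^\alpha$ is a target. Let $\gamma_1\le\dots\le\gamma_{K-1}$ be the entries of $g$. The profile $g\vee\gamma_i$ has at least $i$ entries equal to $\gamma_i$, so
\[
\cE(g\vee\gamma_i)\le\frac1i\min\bigl\{n\gamma_i^2,\ B(g)\gamma_i\bigr\}.
\]
Since $\sum_{i<K}1/i\le1+\ln K$, condition (\ref{eq:cond}) holds for $\alpha=c_0(1+\ln K)$.

For the second claim, take $\gamma_i=i^2/(4K^2)$. Then $H_1(g\vee\gamma_i)\le2i/\gamma_i$ and $H_2(g\vee\gamma_i)\le2i/\gamma_i^2$, so that $\cE(g\vee\gamma_i)\ge\min\{n\gamma_i^2,B\gamma_i\}/(2i)$. In particular $\cE(g)\ge B\gamma_1^2/2\ge K/32$. If $\alpha<(\ln K)/72$, this gives $\cE(g)/\alpha\ge2K/\ln K\ge\ln(4K)$, so $L^\alpha=\cE/\alpha$ at all these profiles. Therefore
\[
\frac{\Psi_1(g)}B+\frac{\Psi_2(g)}n\ge\sum_{i<K}\frac1{2i\alpha}\ge\frac{\ln K}{2\alpha}>36,
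\]
which Theorem~\ref{th:main}(a) forbids.
\end{proof}

Table~\ref{tab:rates} specializes these results to the two usual kinds of budget. Its last entry follows from Theorem~\ref{th:main}(b) and the proof above, since $L\le b$ implies $\Psi_1\le bH_1$.

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
Budget & Best exponent on one class & Attained on all classes at once\\
\midrule
constant $B\ge49\sqrt{Kn}$ & $\min\{n/H_2,\ B/H_1\}$ & $\min\{n/H_2,\ B/H_1\}/\ln K$\\[2pt]
$bH_1$, with $b\ge8\ln n+2$ & $\min\{n/H_2,\ b\}$ & $\min\{n/(H_2\ln K),\ b\}$\\
\bottomrule
\end{tabular}
\caption{Exponents of the simple regret, up to universal constants in the budget and in the exponent. They are attained whenever they exceed a universal multiple of $\ln(4K)$.}\label{tab:rates}
\end{table}

For a single class, the upper bound of the second row was obtained in \cite{ZCT} up to iterated logarithms, and the lower bound of the first row was known there for equal gaps. The distribution-free bound of \cite{ZCT} pays a regret of order $\ell\sqrt{Kn}$ for an exponent $\ell$. The first row shows that $\sqrt{Kn}+\ell H_1$ is the right price. For $B=n$, that row reduces to the fixed-budget rates of \cite{ABM,CL}. Corollary~\ref{cor:all} shows that their factor $\ln K$ persists when the regret budget, and not the horizon, is the binding constraint.

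\section{The best constant for a fixed set of Bernoulli arms}\label{sec:exact}

We now identify Bernoulli instances with points $\nu\in[0,1]^K$. We write $\nu^*=\max_i\nu_i$, and $S(\nu)$ for the set of optimal arms. Let $\Lambda$ be the set of all orderings of a given nonconstant tuple. As in (\ref{eq:BMS}), the recommendation rule is unrestricted, so it may be tailored to $\Lambda$.

Let $\eps$ be nondecreasing, with $\eps(n)/n$ eventually decreasing to $0$ and $(\ln n)/\eps(n)\to\kappa\in[0,\infty)$. Let $C:[0,1]^K\to[0,\infty)$ be continuous on each set where $S$ is constant. We consider the forecasters such that
\begin{equation}\label{eq:hyp}
\limsup_{n\to\infty}\frac{\E_\nu R_n}{\eps(n)}\le C(\nu)\qquad\text{for all }\nu\in[0,1]^K.
\end{equation}
Let $W(\nu)$ be the set of vectors $w=(w_i)_{i\notin S(\nu)}$ with
\[
w_i\ge\frac{\kappa}{\kl(\nu_i,\nu^*)}\qquad\text{and}\qquad\sum_{i\notin S(\nu)}w_i\Delta_i\le C(\nu).
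\]
We assume that $W(\nu)$ is never empty; the proof below shows that (\ref{eq:hyp}) is otherwise impossible. If $\lambda$ agrees with $\nu$ on $S(\nu)$, put $I_w(\nu,\lambda)=\sum_{i\notin S(\nu)}w_i\,\kl(\nu_i,\lambda_i)$, with $0\cdot\infty=\infty$. Otherwise put $I_w(\nu,\lambda)=\infty$. Define
\[
D^*=\inf_{\nu\in[0,1]^K}\ \max_{1\le j\le K}\ \sup_{w\in W(\nu)}\ \min_{\lambda\in\Lambda:\ j\notin S(\lambda)}I_w(\nu,\lambda).
\]
This program is in the style of Graves and Lai \cite{GL}, with a choice of the answer $j$ as in \cite{DK}.

\begin{theorem}[Exact constant]\label{th:exact}
Every forecaster satisfying (\ref{eq:hyp}) has
\[
\limsup_{n\to\infty}\ \frac{-1}{\eps(n)}\ln\max_{\lambda\in\Lambda}\E_\lambda r_n\ \le\ D^*.
\]
For some anytime forecaster satisfying (\ref{eq:hyp}), this quantity converges to $D^*$.
\end{theorem}

Forecasters that attain the bound of Lai and Robbins \cite{LR} are known to have errors that decay at most polynomially (see \cite{BMS} and \cite[Chapter~33]{LS}). Theorem~\ref{th:exact} gives the power.

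\begin{corollary}[Regret-optimal forecasters]\label{cor:LR}
Let $\eps(n)=\ln n$ and $C(\nu)=\sum_{i\notin S(\nu)}\Delta_i/\kl(\nu_i,\nu^*)$. For $K\ge3$ parameters $1>p_1>\dots>p_K\ge0$, the best simple regret over the worst ordering is $n^{-D^*+o(1)}$, where
\[
D^*=\min_{3\le s\le K}\ \inf_{0\le x<p_2}\frac{\kl(x,p_1)+\kl(x,p_s)}{\kl(x,p_2)}.
\]
\end{corollary}

For $(3/4,1/2,1/4)$ this equals $\log_2(16/3)\approx2.42$, whereas the proof of (\ref{eq:BMS}) gives about $10.3$. Without the term $\kl(x,p_s)$, the ratio is the exponent found by Fan and Glynn \cite{FG} for the tail of the cumulative regret. That term measures what a recommendation rule gains from knowing the set.

\begin{proof}[Proof of the first statement of Theorem~\ref{th:exact}]
We use the change of measure of \cite{LR}. Call $d$ the upper limit, and restrict $n$ to a subsequence realizing it. Fix $\nu$ and $\delta>0$. By Markov's inequality, $\P_\nu\{R_n\le(C(\nu)+\delta)\eps(n)\}$ stays away from $0$. On this event, $(T_i(n)/\eps(n))_{i\notin S(\nu)}$ is dominated by one of finitely many fixed positive vectors $w$ with $\sum_iw_i\Delta_i\le C(\nu)+2\delta$. So there are such a $w$ and an arm $j$ for which, along a further subsequence, the events
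\[
E_n=\bigl\{J_n=j,\ \ T_i(n)\le w_i\eps(n)\text{ for all }i\notin S(\nu)\bigr\}
\]
have $\P_\nu$-probability bounded away from $0$.

The event $E_n$ depends on an arm $i\notin S(\nu)$ only through its first $\lfloor w_i\eps(n)\rfloor$ rewards. If $I_w(\nu,\lambda)<\infty$, the log-likelihood ratio of these rewards, divided by $\eps(n)$, tends to $I_w(\nu,\lambda)$ in $\P_\nu$-probability. Hence
\[
\P_\lambda(E_n)\ge\exp\bigl(-(I_w(\nu,\lambda)+o(1))\,\eps(n)\bigr).
\]
For $\lambda\in\Lambda$ with $j\notin S(\lambda)$, this gives $d\le I_w(\nu,\lambda)$.

If $\nu^*<1$, also take for $\lambda$ the instance $\nu$ with a suboptimal arm $i$ raised to $y\in(\nu^*,1)$. On $E_n$ its regret is at least $(y-\nu^*)(n-w_i\eps(n))$, while $\E_\lambda R_n=O(\eps(n))$. So $w_i\kl(\nu_i,y)\ge\kappa$, and letting $y\downarrow\nu^*$ gives $w_i\ge\kappa/\kl(\nu_i,\nu^*)$. This inequality is trivial if $\nu^*=1$.

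Finally, let $\delta\to0$ along a sequence on which $j$ is constant and $w$ converges. The limit lies in $W(\nu)$ and still satisfies $d\le I_w(\nu,\lambda)$ for the same $\lambda\in\Lambda$. As $\nu$ was arbitrary, $d\le D^*$.
\end{proof}

The second statement is proved in the appendix.

\begin{proof}[Proof of Corollary~\ref{cor:LR}]
Call $\Gamma$ the claimed value. The only element of $W(\nu)$ is $w_i=1/\kl(\nu_i,\nu^*)$. So $D^*$ is the infimum of $\max\{I_w(\nu,\lambda),I_w(\nu,\lambda')\}$ over $\nu$ and over the pairs $\lambda,\lambda'\in\Lambda$ with different best arms.

Take $\lambda=p$, and obtain $\lambda'$ by exchanging arms $1$ and $s$. Obtain $\nu$ by giving both of these arms a parameter $x<p_2$. This shows that $D^*\le\Gamma$.

Conversely, suppose that the maximum is finite. Then $\nu$ has a unique best arm and $\nu^*=p_q$ for some $q\ge2$. If $q=2$, the best arms of $\lambda$ and $\lambda'$ each contribute at least $\Gamma$ to $I_w(\nu,\lambda)+I_w(\nu,\lambda')$. If $q\ge3$, let $\beta=\ln(1-p_1)/\ln(1-p_2)>1$. The function $\kl(\cdot,p_1)-\beta\,\kl(\cdot,p_2)$ is concave, zero at $0$ and positive at $p_2$, hence nonnegative in between. So the arms with parameters $p_1$ and $p_2$ in $\lambda$ contribute at least $\beta+1$ to $I_w(\nu,\lambda)$. The choice $x=0$ shows that $\Gamma\le\beta+1$.
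\end{proof}

\begin{remark}
Two regimes are not settled here. The upper bounds of Theorem~\ref{th:main} say nothing about error levels above $1/(4K)$. When the budget is linear in $n$, we obtain the best exponents on the classes $\cN(g)$ only up to universal factors.
\end{remark}

\appendix
\section{Proof of the second statement of Theorem~\ref{th:exact}}

The forecaster guesses the instance, checks the guess, and falls back on a long uniform exploration if the check fails. Rarely used second phases of this kind appear in \cite{LJ}.

Let $\cK_k$ be the compact set of instances whose positive gaps are all at least $1/k$. On $\cK_k$, the map $S$ is locally constant and $C$ is continuous. Put $d_k=\min\{D^*,k\}-1/k$. Distances are in the supremum norm.

\medskip
\textbf{Step 1} attaches a rule to each $\nu\in\cK_k$. By the definition of $D^*$, after slightly increasing the weights, there are an arm $j$ and positive $(w_i)_{i\notin S(\nu)}$ such that
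\[
w_i\kl(\nu_i,\nu^*)>\kappa,\qquad\sum_iw_i\Delta_i<C(\nu)+\frac1k,
\]
and $I_w(\nu,\lambda)>d_k$ for all $\lambda\in\Lambda$ with $j\notin S(\lambda)$. Fix $a\in S(\nu)$. For an integer $q$, set $w_i=q$ on $S(\nu)$ and
\[
Z_q(\lambda)=\sum_{i=1}^Kw_i\min\bigl\{\kl(y,\lambda_i):\ y\in[0,1],\ |y-\nu_i|\le1/q\bigr\}.
\]
Since $\kl$ is lower semicontinuous, $\lambda^q\to\lambda$ implies $\liminf_qZ_q(\lambda^q)\ge I_w(\nu,\lambda)$. It follows that for $q$ large,
\begin{equation}\label{eq:Z}
Z_q\ge d_k\ \text{ on }\{\lambda\in\Lambda:j\notin S(\lambda)\},\qquad
Z_q\ge\kappa+\frac1q\ \text{ on }\{\lambda\in\cK_k:a\notin S(\lambda)\}.
\end{equation}
Indeed, the first set is finite. If the second bound failed for infinitely many $q$, a limit point $\lambda$ would satisfy $a\notin S(\lambda)$ and $I_w(\nu,\lambda)\le\kappa$. It would then agree with $\nu$ on $S(\nu)$ and have $\lambda_i>\nu^*$ for some $i\notin S(\nu)$, contradicting $w_i\kl(\nu_i,\nu^*)>\kappa$.

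Fix such a $q$. Choose a radius $\rho\le1/(4q)$ such that every $\nu'\in\cK_k$ within $3\rho$ of $\nu$ satisfies $S(\nu')=S(\nu)$ and $\sum_iw_i\Delta_i(\nu')\le C(\nu')+1/k$. The \emph{rule} centered at $\nu$ is $(j,a,w,q,\rho)$. By compactness, we keep a finite list of rules whose balls of radius $\rho$ cover $\cK_k$.

\medskip
\textbf{Step 2} builds a test from this list. Let $N_k$ be $K$ plus the number of rules, and $\eta_k$ the least of the $1/q$. Let $M_k\ge k^2(k+\kappa+1)$ exceed all the weights. Let $G$ be the event that all $\hat\mu_{i,t}$ with $t\ge v_k$ are within the least radius of the true means. By (\ref{eq:hoef}), we can choose the integer $v_k$ so that $\P(G^c)\le1/(kM_k)$. Choose $\ell_k\ge k$ with $w_i\ell_k\ge v_k$ for all the weights. For $\ell\ge\ell_k$, the test of index $k$ and level $\ell$ returns two arms $(J,J')$ as follows.
\begin{itemize}
\item[(1)] Read $v_k$ rewards of each arm. Select the first rule whose center is within twice its radius of the empirical means, or the first rule of the list if there is none.
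\item[(2)] Read $\lceil w_i\ell\rceil$ rewards of each arm $i$. If their means are within $1/q$ of the center, return $(j,a)$.
\item[(3)] Otherwise read $\lceil M_k\ell\rceil$ rewards of each arm, and return the empirical best arm twice.
\end{itemize}
By Chernoff's bound, a given rule passes the check in (2) with $\P_\lambda$-probability at most $e^{-\ell Z_q(\lambda)}$. By Hoeffding's inequality, (3) returns a suboptimal arm with probability at most $Ke^{-M_k\ell/k^2}$ on $\cK_k$. A union bound and (\ref{eq:Z}) give
\begin{equation}\label{eq:err}
\P_\lambda\{J\notin S(\lambda)\}\le N_ke^{-d_k\ell}\ \text{ on }\Lambda\cap\cK_k,\qquad
\P_\lambda\{J'\notin S(\lambda)\}\le N_ke^{-(\kappa+\eta_k)\ell}\ \text{ on }\cK_k .
\end{equation}

Let the true instance be $\nu\in\cK_k$. The selected rule does not depend on $\ell$. On $G$, its center is within $3\rho$ of $\nu$, so the check succeeds at all levels because $4\rho\le1/q$. Since rewards are reused, the tests of index $k$ and level at most $\ell$ together cause an expected regret of at most
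\begin{equation}\label{eq:cost}
\bigl(C(\nu)+1/k\bigr)\ell+K+KM_k\ell\,\P(G^c)\le\bigl(C(\nu)+3K/k\bigr)\ell .
\end{equation}

\textbf{Step 3} defines the forecaster. Put $b_k(t)=K\lceil M_k\eps(t)\rceil$. Choose integers
\[
n_{1,1}<n_{2,1}<n_{2,2}<n_{3,1}<n_{3,2}<n_{3,3}<\cdots
\]
such that $\eps$ at least doubles from each to the next. Take each $n_{k,1}$ so large that, for $t\ge n_{k,1}$, we have $\eps(t)\ge\max\{\ell_k,k\ln N_k\}$ and $b_k(t)\le t/k$, and that
\begin{equation}\label{eq:sum}
\sum_{t\ge n_{k,1}}b_k(t)\,N_k\,e^{-(\kappa+\eta_k)\eps(t)}\le2^{-k}.
\end{equation}
The series converges because $(\ln t)/\eps(t)\to\kappa$. Draw $\tau_k$ uniformly from $\{n_{k,1},\dots,n_{k,k}\}$, independently of the rewards. This randomization spreads out the cost of changing rules.

Play arbitrarily before $\tau_1$, and then in consecutive blocks. A block that starts at a round $t\in[\tau_k,\tau_{k+1})$ has index $k$ and length $b_k(t)$. It runs the test of index $k$ and level $\eps(t)$, then pulls $J'$ until it ends. The arm $J$ is recommended throughout the next block. Given the $\tau_k$, the blocks are deterministic.

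\medskip
\textbf{Step 4} bounds the cumulative regret. Fix $\nu$ and $k_0$ with $\nu\in\cK_{k_0}$. The blocks of index less than $k_0$ end by a deterministic time. By (\ref{eq:err}) and (\ref{eq:sum}), the pulls of $J'$ in later blocks cost at most $1$ in expectation. Up to round $n$, tests of index $k$ have level at most $\eps(\min\{n,\tau_{k+1}\})$. So (\ref{eq:cost}) gives
\[
\E_\nu R_n\le O(1)+\Bigl(C(\nu)+\frac{3K}{k_0}\Bigr)\Bigl(\eps(n)+\sum_{k>k_0}\E\bigl[\eps(\tau_k)\mathbf 1_{\{\tau_k\le n\}}\bigr]\Bigr).
\]
In the last sum, each $n_{k,u}\le n$ has weight at most $1/k_0$, and the values $\eps(n_{k,u})$ at least double. The sum is thus at most $2\eps(n)/k_0$. Letting $n\to\infty$ and then $k_0\to\infty$ proves (\ref{eq:hyp}).

\medskip
\textbf{Step 5} bounds the simple regret. Suppose that the recommendation at round $n$ comes from a block of index $k$ started at round $t$. Then $n\le(1+1/k)^2t$, so $\eps(n)\le(1+1/k)^2\eps(t)$ for large $n$. Moreover $k\to\infty$ with $n$, uniformly in the draws of the $\tau$'s. Once $\Lambda\subset\cK_k$, the bound (\ref{eq:err}) shows that the conditional probability of error on $\Lambda$ is at most $\exp(-(d_k-1/k)\eps(t))$. Since $d_k\to D^*$, the lower limit of the quantity in Theorem~\ref{th:exact} is at least $D^*$. \qed

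\begin{thebibliography}{99}\small
\bibitem{AB} J.-Y. Audibert and S. Bubeck. Minimax policies for adversarial and stochastic bandits. \emph{COLT}, 2009.
\bibitem{ABM} J.-Y. Audibert, S. Bubeck and R. Munos. Best arm identification in multi-armed bandits. \emph{COLT}, 2010.
\bibitem{ACF} P. Auer, N. Cesa-Bianchi and P. Fischer. Finite-time analysis of the multiarmed bandit problem. \emph{Machine Learning} 47, 2002.
\bibitem{AO} P. Auer and R. Ortner. UCB revisited: improved regret bounds for the stochastic multi-armed bandit problem. \emph{Periodica Mathematica Hungarica} 61, 2010.
\bibitem{BMS} S. Bubeck, R. Munos and G. Stoltz. Pure exploration in finitely-armed and continuous-armed bandits. \emph{Theoretical Computer Science} 412, 2011. arXiv:0802.2655.
\bibitem{CL} A. Carpentier and A. Locatelli. Tight (lower) bounds for the fixed budget best arm identification bandit problem. \emph{COLT}, 2016.
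\bibitem{DK} R. Degenne and W. M. Koolen. Pure exploration with multiple correct answers. \emph{NeurIPS}, 2019.
\bibitem{DNCP} R. Degenne, T. Nedelec, C. Calauz\`enes and V. Perchet. Bridging the gap between regret minimization and best arm identification, with application to A/B tests. \emph{AISTATS}, 2019.
\bibitem{EMM} E. Even-Dar, S. Mannor and Y. Mansour. Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems. \emph{JMLR} 7, 2006.
\bibitem{FG} L. Fan and P. W. Glynn. The fragility of optimized bandit algorithms. arXiv:2109.13595.
\bibitem{GMS} A. Garivier, P. M\'enard and G. Stoltz. Explore first, exploit next: the true shape of regret in bandit problems. \emph{Mathematics of Operations Research} 44, 2019.
\bibitem{GL} T. L. Graves and T. L. Lai. Asymptotically efficient adaptive choice of control laws in controlled Markov chains. \emph{SIAM Journal on Control and Optimization} 35, 1997.
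\bibitem{KJH} J. Komiyama, K. Jang and J. Honda. Rate-optimal design for anytime best arm identification. Preprint, 2025.
\bibitem{KTH} J. Komiyama, T. Tsuchiya and J. Honda. Minimax optimal algorithms for fixed-budget best arm identification. \emph{NeurIPS}, 2022.
\bibitem{LR} T. L. Lai and H. Robbins. Asymptotically efficient adaptive allocation rules. \emph{Advances in Applied Mathematics} 6, 1985.
\bibitem{LJ} A. Lalitha and T. Javidi. Reliability of sequential hypothesis testing can be achieved by an almost-fixed-length test. arXiv:1605.04851.
\bibitem{LS} T. Lattimore and C. Szepesv\'ari. \emph{Bandit Algorithms}. Cambridge University Press, 2020.
\bibitem{QR} C. Qin and D. Russo. Optimizing adaptive experiments: a unified approach to regret minimization and best-arm identification. arXiv:2402.10592.
\bibitem{SZZ} D. Simchi-Levi, Z. Zheng and F. Zhu. Regret distribution in stochastic bandits: optimal trade-off between expectation and tail risk. arXiv:2304.04341.
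\bibitem{YTJ} J. Yang, V. Y. F. Tan and T. Jin. Best arm identification with minimal regret. \emph{JMLR} 27, 2026.
\bibitem{ZCT} Z. Zhong, W. C. Cheung and V. Y. F. Tan. Achieving the Pareto frontier of regret minimization and best arm identification in multi-armed bandits. \emph{TMLR}, 2023. arXiv:2110.08627.
\end{thebibliography}

\end{document}
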